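\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}
\title{Bounded characteristic classes with unitary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected simple Lie group with finite centre and real rank $r\ge1$, and let $E$ be a tempered unitary representation. By a theorem of Monod, no non-zero class in $H^n_c(G,E)$ is bounded if $n<2r$. We prove that every class is bounded if $n\ge 2r$, leaving open one degree for $\SL_N(\R)$, $N\ge7$, and one for $\SL_N(\C)$, $N\ge4$. The proof reduces boundedness to a question about Levi subgroups. It also shows that holomorphic forms of top degree on compact quotients of irreducible bounded symmetric domains not of tube type define bounded classes with trivial coefficients.
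\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected non-compact simple Lie group with finite centre, and let $X=G/K$ be its symmetric space, of dimension $d$ and rank $r$. Let $E$ be a continuous unitary representation of $G$ on a separable Hilbert space, real or complex. The continuous cohomology $H^n_c(G,E)$ is computed by the continuous equivariant maps $X^{n+1}\to E$, with the usual differential $\delta$. A class $\alpha\in H_c^n(G,E)$ attaches to every flat $G$-bundle, with base $B$ and holonomy $\rho$, a characteristic class $\rho^*\alpha\in H^n(B,E_\rho)$ with local coefficients. We call $\alpha$ \emph{bounded} if it has a bounded representative. It then satisfies a Milnor--Wood inequality
\[
|\langle\rho^*\alpha,z\rangle|\le C\,\|z\|_1,\qquad z\in H_n(B,E_\rho),
\]
where $\|\cdot\|_1$ is the $\ell_1$-seminorm and $C$ depends only on $\alpha$.

For $E=\R$, the question of which classes are bounded starts with Milnor \cite{Mil}. Primary classes of algebraic groups are bounded (Gromov \cite{Gro}, Bucher \cite{Buc}), and Chatterji, de Cornulier, Mislin and Pittet \cite{CCMP} determined the connected Lie groups to which this extends. Dupont \cite{Dup} raised the question for all continuous real classes; see \cite{HO,LS}.

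Here we are concerned with non-trivial $E$. By Matsushima's formula \cite{BW}, these coefficients account for all the cohomology of a cocompact lattice beyond the invariant forms. The tempered ones, that is, those weakly contained in $L^2(G)$, are the main part: in a tower of normal coverings with trivial intersection, all cohomology but $o(\text{volume})$ comes from the discrete series \cite{DW}.

In rank one, all classes of degree at least two are bounded, because geodesic simplices have bounded volume (see \cite{Gro,Min}). In higher rank, the earlier results lie at the two ends of the range of degrees. Monod \cite{Mon} proved that the continuous bounded cohomology of $G$ with coefficients in $E$ vanishes in degrees $n<2r$ if $E^G=0$. Lafont and Wang \cite{LW}, and then Wang \cite{Wan}, bounded the volumes of barycentric $n$-simplices for $n\ge{\rm srk}(X)+2$, outside a few small cases. Here the splitting rank ${\rm srk}(X)$ is the largest dimension of a totally geodesic submanifold with a Euclidean factor. For a classical group of large rank, $2r$ is negligible compared with $d$ and ${\rm srk}(X)$ is asymptotic to $d$. Tempered cohomology lives near degree $d/2$, so neither result applies to it.

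Our main theorem says that Monod's bound is the true threshold.

\begin{theo}\label{main}
Let $E$ be a tempered representation of $G$. Assume that we are not in one of the two cases
\begin{enumerate}[\rm(a)]
\item $G$ is locally isomorphic to $\SL_N(\R)$, $N\ge7$, and $n=\lfloor N^2/4\rfloor$;
\item $G$ is locally isomorphic to $\SL_N(\C)$, $N\ge4$, and $n=N(N-1)/2$.
\end{enumerate}
Then a non-zero class in $H^n_c(G,E)$ is bounded if and only if $n\ge2r$.
\end{theo}

We do not decide cases (a) and (b). They concern the lowest degree in which the group has tempered cohomology. For groups with a discrete series the answer is complete, and it applies to $L^2$-cohomology, which for these groups is concentrated in degree $d/2$.

\begin{coro}\label{ltwo}
Assume that $G$ has a discrete series and is not locally isomorphic to $\SL_2(\R)$ or ${\rm Sp}_4(\R)$. Then all continuous cohomology classes of $G$ with tempered coefficients are bounded. If $\Gamma<G$ is a torsion-free cocompact lattice, then $H_b^{d/2}(\Gamma,\ell^2\Gamma)$ has dense image in the reduced cohomology $\overline H^{d/2}(\Gamma,\ell^2\Gamma)$.
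\end{coro}

For the two excluded groups $d/2<2r$, and the discrete series classes are unbounded.

When $E\subset L^2(\Gamma\backslash G)$, Theorem \ref{main} gives a bound in the mean square. It does not assert that the corresponding class in $H^n(\Gamma,\R)$ is bounded. The method does, however, give bounded classes with trivial coefficients in the middle degree.

\begin{theo}\label{holo}
Let $X$ be an irreducible bounded symmetric domain, not of tube type, of complex dimension $m$. Let $M=\Gamma\backslash X$ be a closed manifold. Then the class in $H^m(M,\C)$ of every holomorphic $m$-form is bounded.
\end{theo}

For ${\rm SU}(p,q)$ with $p\ne q$ this degree is $pq$, whereas the splitting rank is at least $2(p-1)(q-1)+1$.

Section 2 states a criterion for boundedness in terms of Levi subgroups (Theorem \ref{crit}) and deduces Theorem \ref{holo} from it. Section 3 verifies the criterion for tempered coefficients. In Section 4 we construct semi-algebraic simplices and show that, outside a set of controlled volume, they are very close to being invariant under a one-parameter group. This replaces the volume bound, which fails in our degrees. Section 5 contains the proofs of Theorems \ref{crit} and \ref{main}.

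The idea that flats carry the obstruction to boundedness is present in Monod's work \cite{Mon,MonF}. The first step in the proof of Proposition \ref{thick} is the construction of Peterzil and Steinhorn \cite{PS}, and Lemma \ref{holder} is a perturbation argument in the spirit of Bader and Nowak \cite{BN}.

\section{Levi subgroups and systems of primitives}

Dividing by the finite centre $Z$ and replacing $E$ by $E^Z$ changes neither ordinary nor bounded cohomology. So from now on $G=\Ad(G)\subset{\rm GL}(\mathfrak g)$.

An element $H\in\mathfrak g$ is \emph{hyperbolic} if ${\rm ad}\,H$ is diagonalizable over $\R$. A \emph{Levi subgroup} $L$ is the centralizer in $G$ of a commuting set of hyperbolic elements, not all zero; in particular $L\neq G$. Let $X_L\subset X$ be the set of points at which these elements are infinitesimal transvections. It is a totally geodesic copy of the symmetric space of $L$. We write $a(L)\ge1$ for the dimension of its Euclidean factor.

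Let $\D_i$ be the set of chains $L_0\supsetneq\dots\supsetneq L_i$ of Levi subgroups. It consists of finitely many $G$-orbits, and we regard it as the disjoint union of these homogeneous manifolds. The stabilizer of a chain contains $L_i$ with finite index, and
\begin{equation}\label{length}
a(L_i)\ge i+1 .
\end{equation}

Let $\Gamma$ be either $G$ or a cocompact lattice in $G$, and let $E$ be a unitary representation of $\Gamma$. A map is \emph{locally H\"older} if it is H\"older, for some positive exponent, on each compact set. Let $C^{i,j}$ be the space of locally H\"older $\Gamma$-equivariant maps
\[
\D_i\times X^{j+1}\to E,
\]
and put $C^{i,j}=0$ for $j<0$. Besides $\delta:C^{i,j}\to C^{i,j+1}$ there is the differential $\partial:C^{i,j}\to C^{i+1,j}$, the alternating sum over the deletions of one member of the chain. The two commute.

\begin{defi}
Let $\alpha:X^{n+1}\to E$ be a locally H\"older $\Gamma$-equivariant cocycle, viewed also as an element of $C^{0,n}$. A \emph{system of Levi primitives} for $\alpha$ is a sequence $\eta_i\in C^{i,n-1-i}$, $i\ge0$, such that
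\[
\delta\eta_0=\alpha,\qquad \delta\eta_i=\partial\eta_{i-1}\quad(i\ge1).
\]
\end{defi}

The following criterion is proved in Section 5.

\begin{theo}\label{crit}
Let $n\ge1$. If $\alpha$ has a system of Levi primitives, then $\alpha$ is cohomologous, in the complex of continuous $\Gamma$-equivariant cochains on $X$, to a bounded cocycle.
\end{theo}

\begin{coro}\label{forms}
Let $\Gamma$ be a cocompact lattice and let $\omega$ be a closed $\Gamma$-invariant $n$-form on $X$, $n\ge1$. If $\omega$ restricts to zero on every $X_L$, then its class in $H^n(\Gamma,\R)$ is bounded.
\end{coro}

\begin{proof}
For $t\in\Delta^k$, let $\Sigma(y_0,\dots,y_k)(t)$ be the point minimizing $\sum t_jd_X(\cdot,y_j)^2$. These simplices are equivariant, smooth in all variables and compatible with faces. They lie in any complete totally geodesic submanifold containing their vertices.

Let $p_L:X\to X_L$ be the nearest point projection. For a chain in $\D_i$, pull back $\omega$ by
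\[
\Delta^{i+1}\times X\to X,\qquad (t,x)\mapsto\Sigma(x,p_{L_0}x,\dots,p_{L_i}x)(t),
\]
and integrate over $\Delta^{i+1}$. This gives a form $\zeta_i$ of degree $n-1-i$. The face opposite to $x$ is mapped into $X_{L_0}$, so it contributes nothing to Stokes' formula. After adjusting signs, $d\zeta_0=\omega$ and $d\zeta_i=\partial\zeta_{i-1}$. Integrating $\omega$ and the $\zeta_i$ over the simplices $\Sigma$ gives a cocycle representing $[\omega]$ and a system of Levi primitives for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holo}]
Let $\mathfrak p=\mathfrak a\oplus\bigoplus_{\beta>0}\mathfrak p_\beta$ be the orthogonal decomposition of the tangent space given by the restricted roots. Since $X$ is not of tube type, the root system is $\{\pm e_i,\pm2e_i,\pm e_i\pm e_j\}$, and each $\mathfrak p_{e_i}$ is a non-zero complex subspace (see \cite{Moo}). If $0\ne H\in\mathfrak a$, then $e_i(H)\ne0$ for some $i$, so the centralizer of $H$ in $\mathfrak p$ is orthogonal to $\mathfrak p_{e_i}$. Hence every tangent space of every $X_L$ lies in a proper complex subspace. A form of type $(m,0)$ therefore vanishes on $X_L$. Apply Corollary \ref{forms} to its real and imaginary parts.
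\end{proof}

\section{Primitives in tempered representations}

In this section $\Gamma=G$. A vector $v\in E$ is \emph{H\"older} if $\|e^Zv-v\|\le C|Z|^\theta$ for some $C,\theta>0$ and all $Z\in\mathfrak g$. The H\"older vectors form a $G$-invariant subspace $E^h$.

In each conjugacy class of Levi subgroups fix a member $L$, a torsion-free cocompact lattice $\Lambda<L$ (see \cite{Bor}), and a triangulation of $\Lambda\backslash X_L$. The simplicial cochain complex with coefficients in $E$ consists of finite powers of $E$. Its differential $d$, the adjoint $d^*$ and the Laplacians $\Delta_j=dd^*+d^*d$ are matrices over $\R\Lambda$. We say that $E$ has a \emph{gap in degree $j$ along $L$} if $\Delta_j$ is invertible.

\begin{lemma}\label{holder}
If $E$ has a gap in degree $j$ along $L$, then $H^j(\Lambda,E^h)=0$.
\end{lemma}

\begin{proof}
For large $c$, the operator $P=1-\Delta_j/c$ has norm at most some $\tau\in(0,1)$, and $\Delta_j^{-1}=c^{-1}\sum_kP^k$. Let $v$ be a $j$-cochain whose entries are H\"older of exponent $\theta$. The norm $\sum_\gamma|c_\gamma|\,\|\Ad\gamma^{-1}\|^\theta$ on $\R\Lambda$ is submultiplicative, and $\|(e^Z-1)\gamma w\|=\|(e^{\Ad(\gamma^{-1})Z}-1)w\|$. So there are constants $C,R$ such that, for all $0<\varepsilon<1$,
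\[
\|(e^Z-1)P^kv\|\le C\min(\tau^k,R^k|Z|^\theta)\le C(\tau^{1-\varepsilon}R^\varepsilon)^k|Z|^{\varepsilon\theta}.
\]
For small $\varepsilon$ this is summable in $k$. Thus $\Delta_j^{-1}v$ has H\"older entries. If $dv=0$, then $v=d(d^*\Delta_j^{-1}v)$, because $d^*d$ commutes with $\Delta_j$.
\end{proof}

\begin{prop}\label{prim}
Assume that, for every Levi subgroup $L$, the representation $E$ has a gap along $L$ in all degrees $j$ with $n-a(L)<j\le n$. Then every class in $H^n_c(G,E)$ is represented by a cocycle with a system of Levi primitives.
\end{prop}

\begin{proof}
Convolving in each variable with a smooth invariant kernel on $X$ gives a smooth representative $\alpha$. We construct the $\eta_i$ by induction, one orbit of $\D_i$ at a time. At step $i$ we must find a primitive of a $\delta$-cocycle of degree $j=n-i$, namely $\alpha$ or $\partial\eta_{i-1}$. Consider an orbit $G/N$ of chains ending in $L$. By (\ref{length}) there is a gap in degree $j$ along $L$. So it suffices to prove that the complex of locally H\"older equivariant maps $G/N\times X^{*+1}\to E$ is exact in degree $j$.

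We may replace $N$ by $\Lambda$, since we can pull back to $G/\Lambda$ and then average over the compact fibres $N/\Lambda$. A cochain is then a $\Lambda$-equivariant map $f:X^{j+1}\to E$ such that $(g,x)\mapsto gf(g^{-1}x)$ is locally H\"older. In particular $f$ takes values in $E^h$.

Fix $o\in X$. A smooth, locally finite, $\Lambda$-equivariant partition of unity assigns to each $x\in X$ a finitely supported probability measure $\mu_x$ on the orbit $\Lambda o$. Extend cochains multilinearly to such measures. The operator
\[
f\longmapsto\sum_k(-1)^kf(x_0,\dots,x_k,\mu_{x_k},\dots,\mu_{x_{j-1}})
\]
preserves our class of cochains. It is a homotopy between the identity and $f\mapsto f(\mu_{x_0},\dots,\mu_{x_j})$. The latter map factors through the homogeneous bar complex of $\Lambda$ with coefficients in $E^h$, which is exact in degree $j$ by Lemma \ref{holder}.
\end{proof}

For a reductive group $L$ with maximal compact subgroup $K_L$, put
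\[
\ell(L)={\rm rank}(L)-{\rm rank}(K_L),\qquad q(L)=\tfrac12\big(\dim L/K_L+\ell(L)\big),
\]
with absolute ranks. Note that $\ell(L)$ is at most the real rank of $L$. Put $\ell=\ell(G)$ and $q_0=(d-\ell)/2$.

\begin{lemma}\label{gap}
Let $E$ be tempered. Then $E$ has a gap along $L$ in every degree $j>q(L)$. Moreover $H^n_c(G,E)=0$ unless $q_0\le n\le q_0+\ell$.
\end{lemma}

\begin{proof}
On the symmetric space of a semisimple group $M$, zero belongs to the spectrum of the Laplacian on $L^2$-forms of degree $j$ only if $q(M)-\ell(M)\le j\le q(M)$; see \cite[Proposition 1.2]{Olb}. Taking the product with $\R^a$ raises the upper bound by $a$. So for $X_L$ zero is not in the spectrum when $j>q(L)$. The same then holds for $\Delta_j$ with coefficients in $\ell^2\Lambda$, by the comparison of analytic and combinatorial spectra near zero \cite[Chapter 2]{Lue}. It holds for $E$ because $E|_\Lambda$ is weakly contained in $\ell^2\Lambda$.

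For the last assertion, apply this argument to a torsion-free cocompact lattice of $G$. Restriction to such a lattice is injective in cohomology.
\end{proof}

\begin{lemma}\label{count}
Every Levi subgroup $L$ satisfies
\[
q(L)+a(L)\le\max(2r,q_0),
\]
except when $G$ is locally isomorphic to $\SL_N(\R)$ or $\SL_N(\C)$. For these groups the inequality holds with $q_0+1$ in place of $q_0$.
\end{lemma}

\begin{proof}
Write $a=a(L)$ and $\nu=d-\dim X_L$. We use two formulas. First,
\begin{equation}\label{excess}
q(L)+a=2r+\sum_M\big(q(M)-2\,{\rm rank}_\R M\big),
\end{equation}
where $M$ runs over the non-compact simple factors of $L$. Second, since $\ell(L)\le r$,
\begin{equation}\label{codim}
q_0-q(L)-a\ge\tfrac12(\nu-2a-r-\ell).
\end{equation}
If $a=r$, then (\ref{excess}) suffices. So let $a<r$.

Let $\Phi$ be the system of indivisible restricted roots and let $h$ be its Coxeter number. Take $L$ standard, obtained by removing a set $J$ of $a$ simple roots. Then $\nu$ is the number of positive restricted roots whose support meets $J$, counted with multiplicity. Among these roots, $a$ have height one. At least $a$ have height two, because the Dynkin diagram is a tree with a vertex outside $J$. There is also one of each height $3,\dots,h-1$, on a chain leading from a root in $J$ to the highest root. So at least $2a+h-3$ roots of $\Phi$ occur.

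\smallskip\noindent
Case 1: $\Phi=A_r$. All roots have the same multiplicity $\mu\in\{1,2,4,8\}$, and $\nu\ge\mu(2a+r-2)$. If $\mu\ge4$, then $\nu\ge2a+2r$ and (\ref{codim}) applies. If $\mu=2$, the group is locally $\SL_N(\C)$, and $\nu\ge2a+2r-2$ gives the bound $q_0+1$.

If $\mu=1$, the group is locally $\SL_N(\R)$, and $q_0=\lfloor N^2/4\rfloor$. A block of size $k$ contributes $e(k)=\lfloor(k-3)^2/4\rfloor-1$ to (\ref{excess}). We have $e(k)\le0$ for $k\le5$. For $k,k'\ge6$, the function $e$ is increasing and $e(k)+e(k')\le e(k+k'-1)$. So the sum is at most $\max(0,e(N-1))$. Finally $2r+e(N-1)=q_0+1$.

\smallskip\noindent
Case 2: $G$ is complex and $\Phi\ne A_r$. Then $h\ge r+2$, so
\[
\nu\ge2(2a+h-3)\ge2a+2r.
\]

\smallskip\noindent
Case 3: the remaining groups. Here $\ell=0$, except that $\ell=1$ for $\SO(p,p')$ with $pp'$ odd, and $\ell=2$ for the split form of $E_6$. By (\ref{codim}) we are done if $h\ge r+3+\ell$. This fails only for $\Phi=B_2$, $D_4$, $D_5$, and for $\Phi=B_3$ with $\ell=1$, and it fails by one.

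If $G$ is not split, some root of $\Phi$ has multiplicity at least two or its double is a root. Its dominant conjugate has full support and supplies the missing unit in $\nu$. The split groups left are $\SO(3,2)$, $\SO(4,4)$ and $\SO(5,5)$. The simple factors of their Levi subgroups are locally $\SL_k(\R)$ with $k\le5$, or $\SO(4,4)$. All of these contribute at most $0$ to (\ref{excess}).
\end{proof}

\section{An upper bound for the thick part of a simplex}

The group $G$ and the space $X$ are semi-algebraic. We use the basic facts on semi-algebraic sets freely \cite{BCR}. Whenever we call semi-algebraic an object involving a point $s$ of the parameter space $\R^n$, we refer to the coordinates $e^{s_1},\dots,e^{s_n}$. We write $|s|=\max|s_i|$.

Let $o\in X$ be the base point, $\mathfrak a^+\subset\mathfrak a$ a closed Weyl chamber, and $\beta_1,\dots,\beta_r$ the simple restricted roots. Given $x,y\in X$, write $x=go$ and $y=ge^Do$ with $D\in\mathfrak a^+$. For $s\in\R$ put
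\[
m(x,y,s)=ge^{D_s}o,\qquad\text{where}\quad \beta_i(D_s)=\log\frac{1+e^{s+\beta_i(D)}}{1+e^s}.
\]

\begin{lemma}\label{mean}
The map $m:X\times X\times\R\to X$ is well defined, equivariant, semi-algebraic and Lipschitz. Its distance to $x$ is $O(e^s)$ and its distance to $y$ is $O(e^{-s})$, locally uniformly in $(x,y)$.
\end{lemma}

\begin{proof}
The element $g$ is unique up to the centralizer of $D$ in $K$. This group also centralizes $D_s$, which lies on every wall containing $D$. So $m$ is well defined, equivariant and continuous. It is semi-algebraic because the $e^{\beta_i(D)}$ are semi-algebraic coordinates on $e^{\mathfrak a}$. The two estimates follow from the formula.

The partial derivatives of $\log\frac{1+e^{s+p}}{1+e^s}$ in $p\ge0$ and in $s$ lie in $[0,1]$. Hence $D_s$ is a Lipschitz function of $(D,s)$, and both $D_s$ and $D-D_s$ lie in $\mathfrak a^+$. In polar coordinates centred at $x$, the metric on the regular set is
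\[
|dD|^2+\sum_{\beta>0}\sinh^2\beta(D)\,|\vartheta_\beta|^2,
\]
where the $\vartheta_\beta$ are the angular forms. The map $y\mapsto m(x,y,s)$ preserves the angular coordinate, and $\beta(D_s)\le\beta(D)$. So it is uniformly Lipschitz on the regular set, and by continuity on $X$. The same argument, with centre $y$ and with $D-D_s$, treats the variable $x$.
\end{proof}

For $\sigma=(x_0,\dots,x_n)$, define $F_\sigma:\R^n\to X$ by $F_{(x_0)}=x_0$ and
\[
F_\sigma(s_1,\dots,s_n)=m\big(F_{(x_0,\dots,x_{n-1})}(s_1,\dots,s_{n-1}),\,x_n,\,s_n\big).
\]
The map $(\sigma,s)\mapsto F_\sigma(s)$ is Lipschitz, and each $F_\sigma$ has bounded image. Let $\sigma_i$ be $\sigma$ with $x_i$ omitted. By Lemma \ref{mean}, $F_\sigma$ has the following limits:
\begin{enumerate}[(F1)]
\item as $s_i\to-\infty$, the map $F_{\sigma_i}$ in the remaining variables;
\item as $s_1\to+\infty$, the map $F_{\sigma_0}$ in the remaining variables;
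\item as $s_i\to+\infty$ with $i\ge2$, a map independent of $s_1,\dots,s_i$.
\end{enumerate}
In each case the error is $O(e^{-|s_i|})$, uniformly in the other variables and locally uniformly in $\sigma$.

Fix $n\ge1$. For $F:\R^n\to X$ and $u\in\R^n$, write $F^u(s)=F(s+u)$. Let $\Y$ be the closure, for locally uniform convergence, of the set of maps obtained from the $F_\sigma$ by translating and permuting the variables. The group $G$ acts on $\Y$ by composition. All members of $\Y$ are Lipschitz with the same constant, so $\{F\in\Y:F(0)=o\}$ is compact and $G$ acts properly and cocompactly.

The formula $\varrho(go,g'o)=1-\|\Ad(g^{-1}g')\|^{-1}$ defines an invariant semi-algebraic metric on $X$, bi-Lipschitz to $\min(d_X,1)$. The topology of $\Y$ is given by the bounded $G$-invariant metric
\[
{\bf d}(F,F')=\sup_s\,e^{-|s|}\varrho(F(s),F'(s)).
\]
Translation by $u$ is $e^{|u|}$-Lipschitz for this metric.

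\begin{lemma}\label{loj}
The set $\Y$ is a semi-algebraic family of maps. Let $f,g\ge0$ be continuous semi-algebraic functions on a compact semi-algebraic subset of $\Y^k$, such that $f$ vanishes wherever $g$ does. Then $f\le Cg^\theta$ for some $C,\theta>0$.
\end{lemma}

The first assertion means that there are a semi-algebraic set $P$ and a semi-algebraic map $P\times\R^n\to X$ whose partial maps are exactly the members of $\Y$. Subsets of $\Y^k$ and functions on them are called semi-algebraic when their pull-backs to $P^k$ are. The metric $\bf d$ is an example.

\begin{proof}
Embed $\R_{>0}^n\times X$ semi-algebraically as a bounded subset of a Euclidean space. The Hausdorff limits of a bounded semi-algebraic family of compact sets form a semi-algebraic family \cite{Bro,LiS}. Apply this to the closures of the graphs of the generating maps. By equicontinuity, the non-empty traces of these limits on $\R_{>0}^n\times X$ are exactly the graphs of the members of $\Y$.

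The function $\varepsilon\mapsto\sup\{f:g\le\varepsilon\}$ is semi-algebraic. By compactness it tends to $0$ with $\varepsilon$. So it is $O(\varepsilon^\theta)$ for some $\theta>0$.
\end{proof}

Call $F\in\Y$ \emph{symmetric} if there is $v\ne0$ in $\R^n$ with $F^{tv}\in G\cdot F$ for all $t\in\R$. Call a subset of $\Y$ \emph{admissible} if it is closed, semi-algebraic, and invariant under $G$ and under translations.

\begin{lemma}\label{sym}
The set $Y_{\rm sym}$ of symmetric maps is a finite union of admissible sets $Y_\iota$, $\iota\in I$, with the following properties.
\begin{enumerate}
\item Each $\iota$ is a pair $(v,\mathcal O)$, where $0\ne v\in\R^n$ and $\mathcal O\subset\mathfrak g$ is a conjugacy class of hyperbolic elements, possibly $\{0\}$. The set $Y_\iota$ consists of the maps $F$ for which some $H\in\mathcal O$ satisfies $F^{tv}=e^{tH}F$ for all $t$.
\item This element $H=H_\iota(F)$ is unique. It is a locally H\"older, $G$-equivariant and translation-invariant function of $F\in Y_\iota$.
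\item If $F\in Y_\iota\cap Y_{\iota'}$, then $H_\iota(F)$ and $H_{\iota'}(F)$ commute.
\item The set $I$ is invariant under permutations of the variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $S_F=\{(e^u,g):F^u=gF\}$. It is a semi-algebraic subgroup of $\R_{>0}^n\times G$, hence open in the real points of its Zariski closure. Its projection to $\R_{>0}^n$ has compact kernel. So its unipotent radical is trivial, and the derived group of its identity component is compact. Thus this identity component is the product of a compact group and the identity component $A_F$ of a central split torus.

The Lie algebra $\mathfrak a_F$ of $A_F$ is the set of pairs $(v,H)$ in the Lie algebra of $S_F$ with $H$ hyperbolic. It projects injectively to $\R^n$, and it is non-zero exactly when $F$ is symmetric. This gives the uniqueness and the invariance properties in (2), as well as (3).

The subspaces $\mathfrak a_F$ form a $G$-invariant semi-algebraic family. Each is conjugate to a rational subspace of $\R^n\times\mathfrak a$. A countable semi-algebraic set is finite, so they fall into finitely many conjugacy classes. Choose a non-zero vector $(v,H)$ in a representative of each non-zero class, let $\mathcal O$ be the class of $H$, and add the images under permutations. This defines $I$. The sets $Y_\iota$ are semi-algebraic and invariant, and their union is $Y_{\rm sym}$.

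Let $F_k\to F$ with $F_k\in Y_\iota$, and put $H_k=H_\iota(F_k)$. The element $e^{H_k}$ maps $F_k(0)$ to $F_k(v)$, so it stays bounded. As ${\rm ad}\,H_k$ is a fixed polynomial in $\Ad e^{H_k}$, the sequence $H_k$ is bounded too. Any limit point lies in the closed class $\mathcal O$ and satisfies the condition in (1) for $F$. So $Y_\iota$ is closed and $H_\iota$ is continuous. It is locally H\"older by Lemma \ref{loj}.
\end{proof}

Put $\lambda(F)={\bf d}(F,Y_{\rm sym})$. This function is continuous, semi-algebraic and $G$-invariant. The \emph{$\varepsilon$-thick part} of $F$ is
\[
B(F,\varepsilon)=\{s\in\R^n:\lambda(F^s)\ge\varepsilon\}.
\]

\begin{prop}\label{thick}
There is a constant $C$ such that
\[
{\rm vol}\,B(F,\varepsilon)\le C\big(\log(2/\varepsilon)\big)^n
\]
for all $F\in\Y$ and $0<\varepsilon\le1$. Consequently, for every $\theta>0$,
\[
\sup_{F\in\Y}\int_{\R^n}\lambda(F^s)^\theta\,ds<\infty .
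\]
\end{prop}

\begin{proof}
First we show that each $B(F,\varepsilon)$ is bounded. If not, it contains a semi-algebraic curve $\gamma(\tau)$ tending to infinity as $\tau\to+\infty$. The coordinates $e^{\gamma_i(\tau)}$ are asymptotic to $c_i\tau^{v_i}$, with $c_i>0$ and $v\ne0$. Hence
\[
\gamma(e^t\tau)-\gamma(\tau)\longrightarrow tv\qquad(t\in\R).
\]
Choose a semi-algebraic curve $g(\tau)\in G$ with $g(\tau)o=F(\gamma(\tau))$, and put $F_\tau=g(\tau)^{-1}F^{\gamma(\tau)}$. For each $s$, the curve $\tau\mapsto F_\tau(s)$ is bounded and semi-algebraic, so it converges. Thus $F_\tau$ converges to some $F_\infty\in\Y$, and $\lambda(F_\infty)\ge\varepsilon$. Now
\[
F_\tau^{\gamma(e^t\tau)-\gamma(\tau)}=g(\tau)^{-1}g(e^t\tau)\,F_{e^t\tau},
\]
and $g(\tau)^{-1}g(e^t\tau)$ is bounded for fixed $t$. In the limit, $F_\infty^{tv}\in G\cdot F_\infty$. So $F_\infty$ is symmetric, a contradiction.

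Next, for fixed $\varepsilon$, the connected components of the sets $B(F,\varepsilon)$ have uniformly bounded diameter. Otherwise, after translating and applying elements of $G$, there is a convergent sequence $F_k\to F$ such that the component of $0$ in $B(F_k,\varepsilon)$ has diameter tending to infinity. For every $R$, this component meets the sphere $|s|=R$ when $k$ is large. Then $B(F,\varepsilon)$ meets every such sphere, which we have excluded.

Let $\psi(\varepsilon)$ be the supremum of $e^{|s-s'|}$ over all $F$ and all $s,s'$ in a common component of $B(F,\varepsilon)$. It is finite. It is semi-algebraic, because the components of a semi-algebraic family form a semi-algebraic family. So $\psi(\varepsilon)\le C'\varepsilon^{-C'}$, and the components have diameter $O(\log(2/\varepsilon))$. Their number is bounded independently of $F$ and $\varepsilon$. This proves the first assertion. The second follows by summing over $\varepsilon=2^{-k}$.
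\end{proof}

\section{Proof of the main theorem}

Let $\Gamma$, $E$, $\alpha$ and $(\eta_i)$ be as in Theorem \ref{crit}. For admissible $Y\subset\Y$, put
\[
Y^{[k]}=\{(F^{u_0},\dots,F^{u_k}):F\in Y,\ |u_i-u_j|\le1\}\subset\Y^{k+1}.
\]
This set is closed, semi-algebraic and $G$-cocompact. The operation $Y\mapsto Y^{[k]}$ commutes with finite unions and intersections.

Let $\A^k(Y)$ be the space of locally H\"older $\Gamma$-equivariant maps $Y^{[k]}\to E$. By cocompactness, such maps are bounded and globally H\"older. They form a complex under $\delta$. We view $\alpha$ as the cocycle
\[
(F_0,\dots,F_n)\mapsto\alpha(F_0(0),\dots,F_n(0))
\]
in $\A^n(\Y)$.

\begin{lemma}\label{MV}
Let $Y,Y'$ be admissible. The restriction $\A^k(\Y)\to\A^k(Y)$ is onto, and the sequence
\[
0\to\A^k(Y\cup Y')\to\A^k(Y)\oplus\A^k(Y')\to\A^k(Y\cap Y')\to0
\]
is exact.
\end{lemma}

\begin{proof}
By Minty's theorem \cite{Mint}, a H\"older map of exponent at most $1/2$, from a subset of a metric space to a Hilbert space, extends to the whole space with the same exponent and constant. Since our metric is bounded, we may lower the exponent. So $f\in\A^k(Y)$ has a bounded H\"older extension $\tilde f$ to $\Y^{[k]}$. Choose a compactly supported Lipschitz function $\chi$ on $X$ with $\int_\Gamma\chi(\gamma^{-1}x)\,d\gamma=1$ for all $x$. Then
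\[
{\bf F}=(F_0,\dots,F_k)\longmapsto\int_\Gamma\chi(\gamma^{-1}F_0(0))\,\gamma\tilde f(\gamma^{-1}{\bf F})\,d\gamma
\]
is an equivariant H\"older extension of $f$.

It remains to check that compatible elements of $\A^k(Y)$ and $\A^k(Y')$ glue to a H\"older map. Suppose that a point of $Y^{[k]}$ and a point of $Y'^{[k]}$ are at a small distance $\varepsilon$. By Lemma \ref{loj} and $G$-invariance, both lie within $C\varepsilon^\theta$ of a point of $(Y\cap Y')^{[k]}$. Comparing the values through this point gives the required estimate.
\end{proof}

Let $I_+\subset I$ be the set of pairs with $\mathcal O\ne\{0\}$, and let $Y_+=\bigcup_{\iota\in I_+}Y_\iota$.

\begin{lemma}\label{eta}
There is $\eta\in\A^{n-1}(\Y)$, invariant under permutations of the $n$ variables, such that $\alpha-\delta\eta$ vanishes on $Y_+^{[n]}$.
\end{lemma}

\begin{proof}
For a non-empty $J\subset I_+$, put $Y_J=\bigcap_{\iota\in J}Y_\iota$. For $F\in Y_J$, let $L_J(F)$ be the centralizer of the commuting elements $H_\iota(F)$, $\iota\in J$. It is a Levi subgroup, and it does not change when $F$ is translated.

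The tuples $(H_\iota(F))_{\iota\in J}$ lie in finitely many $G$-orbits, since each is conjugate into a fixed finite subset of $\mathfrak a^J$. These orbits are closed, being orbits of commuting semisimple tuples. Let $J_0\subset\dots\subset J_i\subset J$. It follows that the condition for the chain $L_{J_0}(F)\supset\dots\supset L_{J_i}(F)$ to be strict is locally constant on $Y_J$. Where the chain is strict, it is a locally H\"older function of $F$ with values in $\D_i$.

Extend each $\eta_i$ by zero to chains that are not strict; this is compatible with $\partial$. For $J=\{\iota_0<\dots<\iota_i\}$, in a fixed ordering of $I_+$, and for a permutation $w$ of $\{0,\dots,i\}$, put $J_k^w=\{\iota_{w(0)},\dots,\iota_{w(k)}\}$. With $j=n-1-i$, define $\check\eta_J\in\A^j(Y_J)$ by
\[
\check\eta_J(F_0,\dots,F_j)=\sum_w{\rm sgn}(w)\,\eta_i\big(L_{J_0^w}(F_0),\dots,L_{J_i^w}(F_0);\,F_0(0),\dots,F_j(0)\big).
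\]
Barycentric subdivision is a chain map. So the $\check\eta_J$ satisfy the same equations as the $\eta_i$, with $\partial$ replaced by the \v Cech differential of the covering $(Y_\iota)_{\iota\in I_+}$. Hence $\alpha$ is a coboundary in the total complex of the \v Cech double complex $\bigoplus_J\A^*(Y_J)$.

By Lemma \ref{MV} and induction on the number of sets, the map from $\A^*(Y_+)$ to this total complex is a quasi-isomorphism. So $\alpha$ has a primitive in $\A^{n-1}(Y_+)$. Extend it to $\Y$ by Lemma \ref{MV}, and average over the permutations of the variables. These preserve both $Y_+$ and $\alpha$.
\end{proof}

We now turn cochains into differential forms. Fix a smooth probability density on $\R$ supported in $[-\frac12,\frac12]$, and let $\kappa$ be the product density on $\R^n$. For $c\in\A^k(\Y)$ and $F\in\Y$, define a smooth $E$-valued $k$-form in the variable $s\in\R^n$ by
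\begin{multline*}
\Omega_F(c)=\int c(F^{u_0},\dots,F^{u_k})\,\kappa(u_0-s)\\
d_s\kappa(u_1-s)\wedge\dots\wedge d_s\kappa(u_k-s)\;du_0\cdots du_k .
\end{multline*}
It has the following properties.
\begin{enumerate}[(i)]
\item $d\,\Omega_F(c)=\Omega_F(\delta c)$, because $\int\kappa=1$ and $\int d_s\kappa(u-s)\,du=0$.
\item The value of $\Omega_F(c)$ at $s$ is $\phi_c(F^s)$, where $\phi_c:\Y\to\Lambda^k(\R^n)^*\otimes E$ is H\"older and $\Gamma$-equivariant.
\item If $F^{tv}=F$ for all $t$, then the contraction of $\Omega_F(c)$ with $v$ is zero. Indeed $c(F^{u_0},\dots,F^{u_k})$ is constant along $v$ in each variable $u_j$ separately, while $\partial_v\kappa$ has integral zero on every line parallel to $v$.
\end{enumerate}

By (F1)--(F3), the map $F_\sigma^s$ is within $O(e^{-|s_j|})$ of a member of $\Y$ which does not depend on the $j$-th variable. Using (ii) and (iii), we get, for some $\theta>0$ and locally uniformly in $\sigma$:
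\begin{enumerate}
\item[(iv)] The coefficient of $ds_{j_1}\wedge\dots\wedge ds_{j_k}$ in $\Omega_{F_\sigma}(c)$ is $O(e^{-\theta\max_l|s_{j_l}|})$.
\end{enumerate}
This justifies the convergence, the continuity in $\sigma$, and the passages to the limit below.

\begin{proof}[Proof of Theorem \ref{crit}]
Let $\eta$ be given by Lemma \ref{eta}, put $\alpha'=\alpha-\delta\eta\in\A^n(\Y)$, and define
\[
c(\sigma)=\int_{\R^n}\Omega_{F_\sigma}(\alpha'),\qquad\sigma\in X^{n+1}.
\]
This cochain is continuous and $\Gamma$-equivariant.

\smallskip\noindent
\emph{The cochain $c$ is bounded.} The function $\phi_{\alpha'}$ vanishes on $Y_+$ by the choice of $\eta$. By (iii) it vanishes on the sets $Y_\iota$ with $\mathcal O=\{0\}$, since $\Omega_F(\alpha')$ has top degree. So it vanishes on $Y_{\rm sym}$. By (ii), $\|\phi_{\alpha'}\|\le C\lambda^\theta$ for some $C,\theta>0$. Proposition \ref{thick} now bounds $\|c(\sigma)\|$ independently of $\sigma$.

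\smallskip\noindent
\emph{The cochain $c$ is cohomologous to $\alpha$.} For $\tau\in X^n$, regard $F_\tau$ as a member of $\Y$ that does not depend on $s_n$, and put
\[
b(\tau)=\int_{\R^{n-1}\times\{0\}}\Omega_{F_\tau}(\eta).
\]
Apply Stokes' formula to $\Omega_{F_\sigma}(\eta)$ on the cube $[-R,R]^n$ and let $R\to\infty$. By (F3) and (iii), the faces $s_i=R$ with $i\ge2$ contribute zero. By (F1), (F2) and the invariance of $\eta$ under permutations, the face $s_1=R$ contributes $b(\sigma_0)$ and the face $s_i=-R$ contributes $(-1)^ib(\sigma_i)$. Hence
\[
c=T\alpha-\delta b,\qquad\text{where}\quad (T\alpha)(\sigma)=\int_{\R^n}\Omega_{F_\sigma}(\alpha).
\]

The formula defining $T\alpha$ makes sense in every degree $k$, with $\R^k$ in place of $\R^n$, for every locally H\"older map $f:X^{k+1}\to E$. Equivariance of $f$ is not needed, because $F_\sigma$ has bounded image. The same application of Stokes' formula shows that $T$ is a chain map from locally H\"older cochains to continuous cochains. It commutes with $\Gamma$ and is the identity in degree $0$.

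Coning at the first vertex now gives an equivariant homotopy. Put $h=0$ on $0$-cochains and, inductively,
\[
(hf)(x_0,\dots,x_k)=\big((T-1-\delta h)f(x_0,\cdot)\big)(x_0,\dots,x_k).
\]
Then $T-1=\delta h+h\delta$, and each $hf$ is continuous. Therefore
\[
c=\alpha+\delta(h\alpha-b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A tempered representation has no non-zero invariant vector. So for $n<2r$ no non-zero class is bounded, by Monod's vanishing theorem \cite{Mon}.

Let $n\ge2r$ and suppose that $H^n_c(G,E)\ne0$. Then $n\ge q_0$ by Lemma \ref{gap}. For $\SL_N(\R)$ we have $q_0=\lfloor N^2/4\rfloor$, and $q_0\ge2r$ exactly when $N\ge7$. For $\SL_N(\C)$ we have $q_0=N(N-1)/2$, and $q_0\ge2r$ exactly when $N\ge4$. As cases (a) and (b) are excluded, $n\ge q_0+1$ for these two families.

Lemma \ref{count} now gives $n-a(L)\ge q(L)$ for every Levi subgroup $L$. By Lemma \ref{gap}, the hypothesis of Proposition \ref{prim} holds. So every class has a representative with a system of Levi primitives, and Theorem \ref{crit} shows that it is bounded.
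\end{proof}

\begin{proof}[Proof of Corollary \ref{ltwo}]
Here $\ell=0$, so by Lemma \ref{gap} only the degree $n=d/2$ occurs. If the Coxeter number $h$ of $\Phi$ is at least $6$, then $d\ge r+rh/2\ge4r$. The other groups with a discrete series have rank at most two. Among them, $d<4r$ only for $\SO(2,1)$ and $\SO(3,2)$, which are locally isomorphic to the two excluded groups. So the first assertion follows from Theorem \ref{main}.

Let $\mathcal H$ be the space of real harmonic $L^2$-forms of degree $n$ on $X$. It is a tempered representation. Define a cocycle $\alpha$ with values in $\mathcal H$ by $\langle\alpha(\sigma),\omega\rangle=\int_{\Sigma(\sigma)}\omega$, with the simplices $\Sigma$ of Section 2. By the first assertion its class is bounded.

By Dodziuk's theorem \cite{Dod}, the map sending $\omega\in\mathcal H$ to the class of the cocycle
\[
\sigma\longmapsto\big(\langle\gamma\alpha(\sigma),\omega\rangle\big)_{\gamma\in\Gamma}
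\]
is an isomorphism onto $\overline H^n(\Gamma,\ell^2\Gamma)$. This class is bounded whenever $v\mapsto(\langle\gamma v,\omega\rangle)_\gamma$ is a bounded operator $\mathcal H\to\ell^2\Gamma$, since it is then the image of $\alpha|_\Gamma$ under a map of coefficients. Such $\omega$ are dense. Indeed $\mathcal H$ embeds isometrically and equivariantly in a finite power of $\ell^2\Gamma$, and the projections of finitely supported vectors have this property.
\end{proof}

\end{document}
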